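\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Os}{O^{*}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\nop}{\mathsf{nop}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\Wrap}{\mathsf{Wrap}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Nearly Optimal Emptiness Check for Timed Pushdown Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

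\begin{document}
\maketitle

\begin{abstract}
We study the time needed to decide emptiness of a timed pushdown automaton with $k$ clocks, $T$ transitions and constants below $M$. The tree automata technique of Akshay, Gastin, Krishna and Sarkar gives the bound $(MT)^{3k+3}$ when all guards are closed. We give an algorithm for open and closed guards which runs in time $O(T^3M^{3k-1})$ for every fixed $k\ge3$. A variant without fast matrix multiplication runs in time $O(T^3M^{3k})$ for every fixed $k\ge1$. Both check emptiness of a tree automaton without listing its transitions. Little room is left: an exponent of $M$ below $3k-2$ would beat the best known algorithm for pushdown model checking, and an exponent below $2k-\frac43$ is impossible on multitape Turing machines. If urgent states are allowed, our upper bound and conditional lower bound meet at $3k$ for all $k\ge2$. We also show that one clock suffices for $\mathsf{EXPTIME}$-hardness with binary constants, and that the known bound $3k+2$ on tree-width is exact.
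\end{abstract}

\section{Introduction}

Real-time programs with recursive procedures have two sources of infinity, time and the call stack. Timed automata~\cite{AD94} capture the first. Timed pushdown automata (TPDA)~\cite{AAS12} capture both: they add a stack whose symbols grow older as time passes, and they test the age of a symbol when it is popped. Safety questions about such systems reduce to emptiness, which is $\mathsf{EXPTIME}$-complete~\cite{AAS12}. This classification does not say how the cost depends on the number $k$ of clocks, the number $T$ of transitions, and the bound $M$ on the constants. That dependence is our subject.

The first decision procedures were based on regions~\cite{BER94,AAS12}. Clemente and Lasota showed that the ages on the stack can be removed at an exponential price~\cite{CL15}, and later described the reachability relation of a richer model~\cite{CL21}. Zone algorithms are available for untimed stacks~\cite{AGP21}. A different approach views runs as graphs of bounded width and reads them with tree automata~\cite{AGK18}. Its most efficient form is due to Akshay, Gastin, Krishna and Sarkar~\cite{AGKS17}, and is our starting point. They bound the tree-width by $3k+2$ and obtain the complexity bound $(MT)^{3k+3}$ for closed guards. With optimizations, their automaton has $(MT)^{2k+2}2^{2k+1}$ states. Open guards were later treated through logic~\cite{AGJK19}, in time exponential in $M$. The closest algorithm to ours is that of Akshay, Gastin, Krishna and Roychowdhury~\cite{AGKR20}. For closed guards, it computes by a fixed point the pairs of configurations joined by a well-nested run, together with the time elapsed.

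The expensive step in these methods is the concatenation of two pieces of a run. In~\cite{AGKS17} it involves up to $3k+3$ timestamps, even though a state stores only $2k+2$. With summaries as in~\cite{AGKR20}, the exponent of $T$ becomes constant, but a concatenation ranges over three clock valuations and two durations. This gives about $M^{3k+2}$ cases. We know of no earlier bound with a smaller exponent of $M$, even for closed guards.

We lower this exponent to $3k-1$ for all $k\ge3$, and give evidence that it cannot go below $3k-2$. Our contributions are as follows.
(i)~We show that the tree-width $3k+2$ is attained, so the gain cannot come from narrower decompositions (Section~\ref{sec:tw}).
(ii)~We build a tree automaton for arbitrary intervals with $O(T^2M^{2k+1})$ states for fixed $k$ (Section~\ref{sec:aut}).
(iii)~Our main result, Theorem~\ref{thm:main}, checks its emptiness within the bounds of Table~\ref{tab:results}. Pieces of short duration are computed in order of duration, by an online convolution of matrices. Pieces of long duration are combined using the fact that a TPDA can always wait.
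(iv)~We prove the lower bounds of the table, by a reduction from pushdown model checking~\cite{BCM25,BM26} in which the ages on the stack implement local variables (Section~\ref{sec:lower}).

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c||c|}
\hline
 & $k=1$ & $k=2$ & $k\ge3$ & urgent states, $k\ge2$\\
\hline
Upper bound of \cite{AGKS17}, closed guards & $6$ & $9$ & $3k+3$ & \\
Our upper bound, all guards & $3$ & $5.5+\varepsilon$ & $3k-1$ & $3k$\\
Conditional lower bound & $1$ & $4$ & $3k-2$ & $3k$\\
Lower bound on Turing machines & $2/3$ & $8/3$ & $2k-4/3$ & $2k$\\
\hline
\end{tabular}
\caption{Exponents of $M$. The exponent of $T$ is $3k+3$ in the first row and $3$ in the second. The lower bounds allow any polynomial in $T$.}
\label{tab:results}
\end{table}

\section{Behaviors of timed systems}
\label{sec:prelim}

\subsection{TPDA and their graphs}

We use the model of~\cite{AGKS17} and omit input letters, which do not affect emptiness. An \emph{interval} has bounds in $\mathbb N\cup\{\infty\}$, and each finite end may be open or closed. A TPDA $\Sys=(S,s_0,\Gamma,\Delta,X,F)$ consists of states $S$, an initial state $s_0$, a stack alphabet $\Gamma$, transitions $\Delta$, clocks $X$ and final states $F$. A transition $(s,\gamma,\mathsf{op},R,s')$ leads from $s$ to $s'$ and resets the clocks in $R\subseteq X$. Its guard $\gamma$ is a conjunction of conditions $x\in I$, at most one per clock. Its operation $\mathsf{op}$ is $\nop$, a push ${\downarrow}_z$, or a pop ${\uparrow}_z^I$, where $z\in\Gamma$ and $I$ is an interval. We call $\Sys$ \emph{closed} if all its intervals have the form $[a,b]$ or $[a,\infty)$.

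\begin{definition}
Let $\delta_1\cdots\delta_n$ be a path of transitions from $s_0$ to $F$ whose stack operations are well-nested, with the same symbol in each matching push and pop. Its \emph{word with timing constraints} (TCW) has vertices $0,\dots,n$, successor edges $i\to i+1$, and an edge $i\curvearrowright^I j$ whenever
\begin{itemize}
\item the guard of $\delta_j$ contains $x\in I$ and $i$ is the last position before $j$ that resets $x$ (position $0$ resets every clock), or
\item $\delta_j$ performs ${\uparrow}^I_z$ and $\delta_i$ is the matching push.
\end{itemize}
An \emph{accepting run} is such a path with real times $t_0\le\dots\le t_n$ satisfying $t_j-t_i\in I$ for every edge $i\curvearrowright^Ij$. We write $\Lang(\Sys)\ne\emptyset$ if an accepting run exists.
\end{definition}

\subsection{Parameters and cost model}

Throughout, $k=|X|$, $T=|\Delta|$, and $M\ge1$ is one more than the largest finite bound in $\Sys$. Constants are written in binary. After removing unreachable states we have $|S|\le T+1$. Our algorithms run on a RAM whose words can address the tables used. The notation $\Os$ hides a factor $(k+1)^{O(k)}$ in general, and only $2^{O(k)}$ when $\Sys$ is closed.

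We fix a constant $\omega\in(2,3]$ strictly larger than the exponent of matrix multiplication over $\mathbb Q$. By~\cite{CW90} we may take $\omega=2.38$. By the recent bound of~\cite{OAI26}, which holds over every field~\cite{DLSW26}, we may take any $\omega>9/4$.

\section{Exact tree-width for timed systems}
\label{sec:tw}

Every TCW of a TPDA with $k$ clocks has tree-width at most $3k+2$~\cite{AGKS17}. This bound cannot be lowered.

\begin{theorem}\label{thm:tw}
For every $k\ge1$, some closed TPDA with $k$ clocks has an accepting run whose TCW has tree-width $3k+2$.
\end{theorem}

The run has three periods, and stack edges join each period to the other two. The resets of the $k$ clocks in the three periods contract to a clique on $3k$ vertices. The remaining positions force three more vertices into some bag. The proof is in Appendix~\ref{app:tw}, and the later sections do not depend on it.

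\section{Tree automata for arbitrary guards}
\label{sec:aut}

We read a run through the parse tree of its stack operations. Integer parts of timestamps are summarized as in~\cite{AGKR20}. Of the fractional parts we keep only the order, as in the region construction~\cite{AD94} and its pushdown versions~\cite{AAS12,CL21}. The point of the formulation below is that the integer part of the duration is additive, which Section~\ref{sec:alg} will exploit.

Let $\Phi=\{\frac12\}$ if $\Sys$ is closed, and $\Phi=(0,1)$ otherwise. We may assume that all times of an accepting run lie in $\mathbb Z+\Phi$. In general a translation achieves this. In the closed case, replace each $t_i$ by $\fl{t_i}+\frac12$; this preserves every non-strict inequality between a difference $t_j-t_i$ and an integer.

Put $Y=X\cup\{\now\}$. A \emph{snapshot} is a pair $p=(s,\theta)$, where $s\in S$ and $\theta\colon Y\to\mathbb Z+\Phi$ satisfies $\theta(x)\le\theta(\now)$ for all $x$. It records the current time and the last reset time of each clock. There are two kinds of \emph{steps}.
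\begin{itemize}
\item For $j\in\{0,1\}$, a step $\wait_j$ replaces $\theta(\now)$ by some $t\ge\theta(\now)$ with $\fl t=\fl{\theta(\now)}+j$.
\item A step $\delta\in\Delta$ requires that $s$ be the source of $\delta$ and that the values $\theta(\now)-\theta(x)$ satisfy its guard. It moves to the target of $\delta$ and sets $\theta(x)$ to $\theta(\now)$ for each reset clock $x$.
\end{itemize}
\emph{Terms} are given by
\[
\tau::=\wait_0\mid\wait_1\mid\delta_0\mid\tau\cdot\tau\mid\langle\delta\,\tau\,\delta'\rangle ,
\]
where $\delta_0$ performs $\nop$, and $\delta,\delta'$ perform ${\downarrow}_z$ and ${\uparrow}^I_z$ for some $z$ and $I$. The \emph{degree} $\deg\tau$ is the number of leaves $\wait_1$. We write $p\xrightarrow{\tau}p'$ if the steps of $\tau$, read from left to right, can lead from $p$ to $p'$ so that the time elapsed in each subterm $\langle\delta\,\tau'\,\delta'\rangle$ lies in the pop interval of $\delta'$. In that case the integer part of the current time grows by exactly $\deg\tau$.

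A term is \emph{realizable} if it leads from a snapshot $(s_0,\theta)$ with $\theta$ constant to a snapshot with a final state. Every delay splits into $\wait$ steps, and every well-nested sequence has a parse tree. Hence $\Lang(\Sys)\neq\emptyset$ iff some term is realizable.

\begin{theorem}\label{thm:aut}
For $k\ge1$, the realizable terms are recognized by a tree automaton with $\Os(T^2M^{2k+1})$ states.
\end{theorem}

\begin{proof}
Write $\{t\}=t-\fl t$. For reals $r\le t$ and an interval $I$ of $\Sys$ we have
\begin{equation}\label{eq:test}
t-r\in I\iff\min(M,\fl t-\fl r)+\tfrac12\sgn(\{t\}-\{r\})\in I .
\end{equation}
Indeed, if $\fl t-\fl r<M$, the two numbers are equal or lie strictly between the same consecutive integers. Otherwise both exceed $M-1$.

\mypara{Abstraction}
Let $A=S\times\{0,\dots,M\}^X$ and $C=A\times\Phi^Y$. A snapshot $p=(s,\theta)$ is abstracted by $\widehat p=((s,n),f)\in C$, where
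\[
n(x)=\min(M,\fl{\theta(\now)}-\fl{\theta(x)}),\qquad f(y)=\{\theta(y)\}.
\]
For $a=(s,n)$ let $a^+=(s,n')$ with $n'(x)=\min(M,n(x)+1)$. Each step $e$ defines a relation $E_e$ on $C$. It contains $((a,f),(b,g))$ under the following conditions.
\begin{itemize}
\item For $e=\wait_0$: $b=a$, the maps $f,g$ agree on $X$, and $f(\now)\le g(\now)$.
\item For $e=\wait_1$: $b=a^+$, and $f,g$ agree on $X$.
\item For $e=(s,\gamma,\mathsf{op},R,s')$: $a=(s,n)$, $b=(s',n')$, and $n(x)+\frac12\sgn(f(\now)-f(x))\in I$ for each conjunct $x\in I$ of $\gamma$. Moreover $n'(x)=0$ and $g(x)=f(\now)$ for $x\in R$, and all other entries of $n$ and $f$ are unchanged.
\end{itemize}
We write $UU'$ for the composition of relations, $U$ first. For a push $\delta$ and a pop $\delta'$ of the same symbol, with pop interval $I$, put
\[
\Wrap_d^{\delta,\delta'}(U)=\bigl\{((a,f),(b,g))\in E_\delta UE_{\delta'}\ \bigm|\ \min(M,d)+\tfrac12\sgn(g(\now)-f(\now))\in I\bigr\}.
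\]
Define $\sem e=E_e$ at leaves, $\sem{\tau\cdot\tau'}=\sem\tau\sem{\tau'}$, and $\sem{\langle\delta\,\tau\,\delta'\rangle}=\Wrap^{\delta,\delta'}_{\deg\tau}(\sem\tau)$. Then, for every snapshot $p$,
\begin{equation}\label{eq:exact}
\{c\in C\mid(\widehat p,c)\in\sem\tau\}=\{\widehat{q}\mid p\xrightarrow{\tau}q\}.
\end{equation}
For a single step, including a push or a pop, this follows from the definition of $E_e$ and~\eqref{eq:test}. Since it holds for every $p$, it is preserved by composition. For $\langle\delta\,\tau\,\delta'\rangle$, the integer parts of the first and last times differ by $\deg\tau$. So by~\eqref{eq:test} the condition in $\Wrap$ is exactly the age test. This proves~\eqref{eq:exact} by induction.

\mypara{States and transitions}
The \emph{type} $\tp(f,g)$ of $f,g\in\Phi^Y$ is the total preorder induced by their values on two disjoint copies of $Y$. Let $\Pi$ be the set of types. Then $|\Pi|\le(2k+2)^{2k+2}$, and $|\Pi|=1$ in the closed case. By piecewise linear interpolation, two pairs have the same type iff an increasing bijection of $\Phi$ maps one to the other.

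The relations $E_e$ are invariant under these bijections, and union, composition and $\Wrap$ preserve invariance. We therefore identify each of our relations with a set of triples $(a,\pi,b)\in A\times\Pi\times A$, called \emph{summaries}. Put
\[
\pi\circ\pi'=\{\tp(f,h)\mid \tp(f,g)=\pi\text{ and }\tp(g,h)=\pi'\text{ for some }g\}.
\]
Then $UU'$ is obtained by the \emph{product rules}: from $(a,\pi,b)\in U$ and $(b,\pi',c)\in U'$, derive $(a,\pi'',c)$ for each $\pi''\in\pi\circ\pi'$. The table of $\circ$ is computed in time $\Os(1)$ by listing the possible orders of $3k+3$ elements of $\Phi$.

Let $\Wrap_d$ be the union of the operators $\Wrap_d^{\delta,\delta'}$. It is given by $\Os(T^2M^{2k})$ \emph{wrap rules} with one premise each. A rule is determined by $\delta$, $\delta'$, the two integer vectors just before these steps, and the type of the two fractional vectors just before them.

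A state of the automaton is a summary together with a number in $\{0,\dots,M\}$. At a leaf $e$ it guesses a summary of $E_e$, and at an inner node it applies a product or wrap rule. The number holds the degree, truncated at $M$. The states reachable on $\tau$ are thus $\sem\tau\times\{\min(M,\deg\tau)\}$. There are $|A|^2|\Pi|(M+1)$ states.

\mypara{Accepting condition}
A summary $(a,\tp(f,g),b)$ is \emph{accepting} if $a=(s_0,\mathbf 0)$, the map $f$ is constant, and the state of $b$ is final. By~\eqref{eq:exact}, $\tau$ is realizable iff $\sem\tau$ contains an accepting summary.
\end{proof}

\section{Checking emptiness for timed systems}
\label{sec:alg}

For fixed $k$, the automaton above has on the order of $|S|^3M^{3k+2}$ binary transitions. We now decide its emptiness without listing them.

\begin{theorem}\label{thm:main}
Let $\Sys$ be a TPDA with $k\ge1$ clocks and arbitrary intervals. Whether $\Lang(\Sys)\ne\emptyset$ can be decided deterministically
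\begin{enumerate}
\item in time $\Os(T^3M^{3k})$, without fast matrix multiplication;
\item in time $\Os\bigl(T^3(M^{3k-1}+M^{\omega k+1})\bigr)$.
\end{enumerate}
In particular, time $\Os(T^3M^{3k-1})$ suffices for $k\ge3$.
\end{theorem}

The last sentence follows by taking $\omega=7/3$. For $k\ge4$ the classical value $2.38$ is enough.

Let $W_d=\bigcup_{\deg\tau=d}\sem\tau$. We must decide whether some $W_d$ contains an accepting summary. By definition, $W_iW_j\subseteq W_{i+j}$ and $\Wrap_d(W_d)\subseteq W_d$. Waiting for exactly one time unit gives the relation $J=\{((a,f),(a^+,f))\mid (a,f)\in C\}\subseteq W_1$, and so
\begin{equation}\label{eq:shift}
(a,\pi,b)\in W_d\Rightarrow(a,\pi,b^+)\in W_{d+1},\qquad
(a^+,\pi,b)\in W_d\Rightarrow(a,\pi,b)\in W_{d+1}.
\end{equation}
We split the summaries by degree:
\[
L=\bigcup_{d<M}W_d,\qquad H_0=\bigcup_{M\le d<2M}W_d,\qquad H=\bigcup_{d\ge M}W_d .
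\]
Theorem~\ref{thm:main} follows from the next two lemmas, by searching $L\cup H$ for an accepting summary.

\begin{lemma}\label{lem:short}
The sets $L$ and $H_0$ can be computed in time $\Os(T^3M^{\omega k+1})$. They can also be computed in time $\Os(T^3M^{3k})$ without fast matrix multiplication.
\end{lemma}

\begin{lemma}\label{lem:long}
Given $L$ and $H_0$, the set $H$ can be computed in time $\Os(T^3M^{3k-1})$ without fast matrix multiplication.
\end{lemma}

Below, \emph{saturation} means computing the least set closed under a list of rules with at most two premises. This takes time linear in the number of rules and possible facts~\cite{DG84}. Recall that $|A|=\Os(TM^k)$.

\subsection{Runs of short duration}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
We compute $W_0,W_1,\dots,W_{2M-1}$ in this order.

\mypara{Degree zero}
If $(a,\pi,b)\in W_0$, the vector of $b$ is obtained from that of $a$ by setting some entries to zero. Each $a$ therefore has at most $2^k|S|$ possible partners $b$. It follows that $|W_0|=\Os(T^2M^k)$, and that only $\Os(T^3M^k)$ product rules can apply. Saturation under these and the wrap rules, starting from the leaves of degree zero, computes $W_0$ in time $\Os(T^3M^{2k})$.

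\mypara{One positive degree}
Let $\cl_d(P)$ be the least $U\supseteq P$ that contains $W_0U$, $UW_0$ and $\Wrap_d(U)$. Put
\[
P_1=E_{\wait_1},\qquad P_d=\bigcup_{0<i<d}W_iW_{d-i}\quad(d\ge2).
\]
A term of degree $d\ge1$ is the leaf $\wait_1$, a product of two terms of positive degree, a product with a factor of degree zero, or a wrapped term of degree $d$. Induction on terms gives $W_d=\cl_d(P_d)$.

Because $W_0$ is sparse, this closure is cheap. It has $\Os(|W_0|\,|A|)$ product rules and $\Os(T^2M^{2k})$ wrap rules, so it takes time $\Os(T^3M^{2k})$. All closures together cost $\Os(T^3M^{2k+1})$, which is within both claimed bounds. It remains to supply their inputs.

\mypara{With matrix multiplication}
We use the dyadic schedule for online convolution~\cite{FS74,vdH02}. For each power of two $h$ and each $m\ge1$, consider the square $[h,2h)\times[mh,(m+1)h)$ of pairs $(i,j)$, and its transpose. As soon as $W_{(m+1)h-1}$ is known, all sets indexed by these squares are known. At that moment we add $W_iW_j$ to $P_{i+j}$ for all their pairs.

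Each $P_d$ is complete when it is needed. Indeed, suppose $i+j=d$ and $1\le i\le j$. Choose $h$ with $h\le i<2h$, and let $m=\fl{j/h}$. Then $(i,j)$ lies in the corresponding square, and $(m+1)h\le d$. The case $j<i$ uses the transpose.

To treat a square $[i_0,i_0+h)\times[j_0,j_0+h)$, form for each pair of types $\pi,\pi'$ the $A\times A$ matrices over $\mathbb Z[\xi]$
\[
U_\pi(a,b)=\sum_{\substack{0\le i<h\\(a,\pi,b)\in W_{i_0+i}}}\xi^i,\qquad
V_{\pi'}(b,c)=\sum_{\substack{0\le j<h\\(b,\pi',c)\in W_{j_0+j}}}\xi^j .
\]
Whenever $\xi^l$ has a nonzero coefficient in $(U_\pi V_{\pi'})(a,c)$, add $(a,\pi'',c)$ to $P_{i_0+j_0+l}$ for all $\pi''\in\pi\circ\pi'$. All coefficients are nonnegative, so nothing cancels.

The coefficients of the product are at most $h|A|$. We may thus replace $\xi$ by the least power of two above $h|A|$ and multiply integer matrices with entries of $O(h\log(h|A|))$ bits. With fast integer multiplication this costs $|A|^{\omega'}h\log^{O(1)}(h|A|)$ for some $\omega'<\omega$. For each $h$ there are $O(M/h)$ squares, and there are $O(\log(2M))$ values of $h$. Since $M\le|A|$, the total is $\Os(|A|^\omega M)$, which is $\Os(T^3M^{\omega k+1})$.

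\mypara{Without matrix multiplication}
For $d\ge1$ let $W_d^\circ=W_d\setminus W_{d-1}J$. For $d\ge2$ we replace $P_d$ by its subset
\[
P'_d=JW_{d-1}\ \cup\ W_{d-1}J\ \cup\bigcup_{0<i<d}W_i^\circ W_{d-i}^\circ .
\]
We show $W_iW_{d-i}\subseteq\cl_d(P'_d)$ for $0<i<d$ by induction on $i$. We have
\[
W_iW_{d-i}\subseteq W_i^\circ W_{d-i}^\circ\ \cup\ W_iW_{d-i-1}J\ \cup\ W_{i-1}JW_{d-i}.
\]
The first two sets lie in $P'_d$. The third lies in $W_0P'_d$ if $i=1$, and in $W_{i-1}W_{d-i+1}$ otherwise. This completes the induction, and so $\cl_d(P'_d)=W_d$.

Now fix $a$, $\pi$ and $s$. Consider the points $(n,d)$ of the box $\{0,\dots,M\}^X\times\{1,\dots,2M-1\}$ such that $(a,\pi,(s,n))\in W^\circ_d$. By~\eqref{eq:shift}, no two of them differ by a multiple of the all-ones vector. The box has at most $(k+1)(2M)^k$ diagonals in that direction. Hence the sets $W_d^\circ$ with $d<2M$ together contain $\Os(TM^k)$ summaries with a given first component.

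Store each $W^\circ_d$ in lists indexed by the first component. Over all degrees, the number of pairs to be composed is $|A|\cdot\Os((TM^k)^2)=\Os(T^3M^{3k})$. Accessing the lists and forming the sets $JW_{d-1}$ and $W_{d-1}J$ costs a further $\Os(T^2M^{2k+1})$.
\end{proof}

\subsection{Runs of long duration}

Beyond degree $M$ the age tests no longer depend on the degree, so we can forget it. Plain saturation would then take time $\Os(T^3M^{3k})$. We save another factor $M$ by covering $A$ with chains along which reachability is monotone. Chain covers are a classical way to compress transitive closures~\cite{Jag90}; here the passage of time provides the chains.

\begin{proof}[Proof of Lemma~\ref{lem:long}]
First, $H$ is the least set satisfying
\begin{equation}\label{eq:H}
H_0\cup LH\cup HL\cup HH\cup\Wrap_M(H)\subseteq H .
\end{equation}
It satisfies the inclusion because degrees add and $\Wrap_d=\Wrap_M$ for $d\ge M$. Minimality follows by induction on terms of degree at least $M$. Those of degree below $2M$ are covered by $H_0$. Any other is a wrapped term of the same degree, or a product with a factor of degree at least $M$.

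Say that $(s,n)$ and $(s',n')$ are on the same \emph{line} if $s=s'$ and $n'-n$ is a constant vector. Each line is ordered by this difference, and its later elements arise from earlier ones by iterating $a\mapsto a^+$. The first element of a line has a zero entry. So there are at most $k|S|(M+1)^{k-1}$ lines.

\mypara{The algorithm}
An \emph{item} is a summary with a tag $\mathsf{low}$ or $\mathsf{high}$. A worklist starts with $L$ tagged $\mathsf{low}$ and $H_0$ tagged $\mathsf{high}$. All items generated later are tagged $\mathsf{high}$, and each item enters the worklist at most once. For each tag $t$, element $b\in A$, type $\pi$ and line $\lambda$, we maintain two table entries, which are initially undefined:
\begin{itemize}
\item $\mathsf{first}(t,b,\pi,\lambda)$ is the earliest $c\in\lambda$ such that $(b,\pi,c)$ has been processed with tag $t$;
\item $\mathsf{last}(t,b,\pi,\lambda)$ is the latest $a\in\lambda$ such that $(a,\pi,b)$ has been processed with tag $t$.
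\end{itemize}
To process $(a,\pi,b)$ with tag $t$, we update the tables and then do the following.
\begin{enumerate}
\item If $t=\mathsf{high}$, apply the rules of $\Wrap_M$ and the two rules of~\eqref{eq:shift} to it.
\item For each type $\pi'$, line $\lambda$ and tag $t'$ such that $t$ or $t'$ is $\mathsf{high}$, compose it on the right with $(b,\pi',\mathsf{first}(t',b,\pi',\lambda))$, and on the left with $(\mathsf{last}(t',a,\pi',\lambda),\pi',a)$. Undefined entries are skipped.
\end{enumerate}

\mypara{Correctness}
Every item tagged $\mathsf{high}$ belongs to $H$, by~\eqref{eq:shift} and~\eqref{eq:H}. For the converse, we check that at termination these items satisfy~\eqref{eq:H}. Only products need an argument. Take items $(a,\pi,b)$ and $(b,\pi',c)$, not both $\mathsf{low}$, and let $\pi''\in\pi\circ\pi'$.

Suppose the first item was processed no earlier than the second. Then step~2 generated $(a,\pi'',c_0)$ for some $c_0$ on the line of $c$ and not after $c$. Repeated use of the first rule of~\eqref{eq:shift} generates $(a,\pi'',c)$. In the other case, processing the second item generated $(a_0,\pi'',c)$ for some $a_0$ on the line of $a$ and not before $a$. Then the second rule of~\eqref{eq:shift} generates $(a,\pi'',c)$.

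\mypara{Complexity}
Step~1 uses $\Os(T^2M^{2k})$ rules in total, each once. There are $\Os(T^2M^{2k})$ items, and step~2 costs $\Os(TM^{k-1})$ for each.
\end{proof}

\section{Lower bounds for timed systems}
\label{sec:lower}

Let $\Int_m$ be the following form of pushdown model checking: given a pushdown automaton and $m$ NFAs of total size $N$, decide whether some word is accepted by all of them. We use two known results.
\begin{itemize}
\item The best known exponent for $\Int_m$ is $3(m+1)$. Balasubramanian, Chistikov and Majumdar~\cite{BCM25} show that time $O(N^{3(m+1)-\varepsilon})$, for any $\varepsilon>0$, would refute their 2NPDA$(h)$ hypothesis for $h=m+1$. This hypothesis says that for no $\varepsilon>0$ can all languages of two-way nondeterministic pushdown automata with $h$ heads be recognized in time $O(n^{3h-\varepsilon})$.
\item Balasubramanian and Majumdar~\cite{BM26} prove that no deterministic multitape Turing machine decides $\Int_m$ in time $O(N^{2(m+1)-\varepsilon})$, for any $\varepsilon>0$.
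\end{itemize}

\begin{theorem}\label{thm:lower}
Fix $k\ge1$ and $c,e\ge0$. Suppose that emptiness of closed TPDA with $k$ clocks can be decided in time $O(T^cM^e)$. Then there is a constant $c'$ such that, for every $\ell\ge1$, the problem $\Int_{(3k-2)\ell}$ can be decided in time $O(N^{3e\ell+c'})$ on the same machine model. Consequently:
\begin{enumerate}
\item $e\ge3k-2$, unless the 2NPDA$(h)$ hypothesis fails for infinitely many $h$;
\item $e\ge2k-\frac43$ on deterministic multitape Turing machines.
\end{enumerate}
\end{theorem}

We store bounded counters in clocks by periodic resets, a standard device~\cite{AD94,HOW12}. Normally one clock is spent on measuring the period. We measure it with the age of a stack symbol. The difficulty is that nothing then prevents time from passing between a pop and the next push. We detect this through a conservation law.

A \emph{counter machine} has a finite control, an untimed stack, and $k$ counters in $\{0,\dots,B\}$, initially zero. An instruction tests some counters for zero, performs a push, a pop or $\nop$, and adds a vector $v\in\{-B,\dots,B\}^k$. It is blocked if a test fails or a counter would leave its range. The machine starts with an empty stack and accepts in a final state with an empty stack. It is \emph{conservative} if the stack symbols can be given integer weights so that, in every instruction, $v_1$ equals the change in the total weight of the stack.

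\begin{lemma}\label{lem:clocks}
A conservative machine with $n$ instructions can be translated into a closed TPDA $\Sys$ with $k$ clocks, $T=O(k2^kn)$ and $M\le2B+1$, such that the machine accepts iff $\Lang(\Sys)\neq\emptyset$.
\end{lemma}

\begin{proof}
Use clocks $x_1,\dots,x_k$ and a new stack symbol $\#$. An instruction becomes one transition followed by a \emph{round}. The transition checks $x_i=0$ for each tested counter and performs the stack operation, with interval $[0,\infty)$ in the case of a pop. The round has three parts:
\begin{enumerate}
\item push $\#$;
\item for each $i$, in any order, take exactly one transition that checks $x_i=B-v_i$ and resets $x_i$;
\item pop $\#$ with age in $[B,B]$.
\end{enumerate}
During the round, the control remembers which clocks have been reset. Finally, from each final state of the machine, a transition with guard $x_1=0$ leads to the only final state of $\Sys$.

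If $x_i=u_i$ at the start of a round, its reset must occur $B-v_i-u_i$ time units later. So the round can be completed iff $0\le u_i+v_i\le B$ for all $i$, and it ends with $x_i=u_i+v_i$. Hence the runs in which no time passes outside rounds simulate the machine exactly. An accepting computation ends with counter~1 equal to the weight of the empty stack, so it passes the last guard.

Conversely, take an accepting run of $\Sys$, and let $D\ge0$ be the total time spent outside rounds. The last value of $x_1$ is $D$ plus the sum of the numbers $v_1$ over all rounds. The stack operations are well-nested and the machine is conservative, so this sum is zero. The last guard forces $D=0$, and the simulation is exact.
\end{proof}

Conservation forces counter~1 to regain its old value whenever the stack does. It therefore behaves as the local memory of a recursive procedure, while the other counters are global memory. If each counter has room for $3\ell$ NFA states, a global counter can follow $3\ell$ automata. The local counter can still follow $\ell$ automata, by storing a source, a target and a midpoint for each. This gives the next lemma, proved in Appendix~\ref{app:program}.

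\begin{lemma}\label{lem:program}
Given a grammar in Chomsky normal form and $(3k-2)\ell$ NFAs with at most $2^b$ states each, one can construct a conservative machine with $k$ counters and $B=2^{3\ell b}-1$ that accepts iff their languages have a common nonempty word. The time needed is bounded by a fixed polynomial in $b$ and the input size.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=(3k-2)\ell$ and take an instance of $\Int_m$. Test the empty word separately and convert the pushdown automaton to Chomsky normal form. Apply Lemma~\ref{lem:program} with $b=\lceil\log_2N\rceil$, and then Lemma~\ref{lem:clocks}. For fixed $k$ and $\ell$, both the time spent and $T$ are $O(N^{c_0})$ for an absolute constant $c_0$, and $M=O(N^{3\ell})$. This gives the stated time with $c'=c_0(c+1)$.

If $e<3k-2$, then $3e\ell+c'<3m$ for all large $\ell$. If $e<2k-\frac43$, then $3e\ell+c'<2m$ for all large $\ell$. The two results quoted above finish the proof.
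\end{proof}

The same reduction shows how many clocks are needed for hardness. For comparison, timed automata need two clocks to be $\mathsf{PSPACE}$-complete~\cite{FJ15}.

\begin{corollary}
With constants in binary, TPDA emptiness is $\mathsf{EXPTIME}$-complete for every fixed $k\ge1$, already for closed TPDA. For $k=0$ it is in $\mathsf{PTIME}$.
\end{corollary}

\begin{proof}
Membership follows from Theorem~\ref{thm:main}. The intersection problem is $\mathsf{EXPTIME}$-hard when the number $m$ of NFAs is part of the input~\cite{Cook71} (see~\cite[Section~2.2]{BCM25}). Lemmas~\ref{lem:program} and~\ref{lem:clocks} with $k=1$ and $\ell=m$ reduce it to emptiness in polynomial time, since $B$ has $3mb$ bits.

For $k=0$ the rules of Section~\ref{sec:aut} still apply. There are $O(T^2)$ summaries and $a^+=a$, so $W_d\subseteq W_{d+1}$. It suffices to find the least degree of each summary. A product rule adds two least degrees. A wrap rule maps a least degree $d$ to the least $d'\ge d$ passing its age test, or to $\infty$ if there is none. These functions are monotone and at least as large as their arguments, so Knuth's extension of Dijkstra's algorithm~\cite{Knu77} computes the least degrees. Each finite value it fixes is at most $M$ or at most twice an earlier value. All numbers therefore have polynomially many bits.
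\end{proof}

\mypara{Urgent states}
A natural extension declares some states \emph{urgent}: a run must have $t_j=t_{j-1}$ whenever the source of $\delta_j$ is urgent. For this model our bounds match.

\begin{theorem}\label{thm:urgent}
For $k\ge2$, emptiness of TPDA with urgent states can be decided in time $\Os(T^3M^{3k})$. For this model, Theorem~\ref{thm:lower} holds with $\Int_{3k\ell}$ in place of $\Int_{(3k-2)\ell}$, and its two bounds become $e\ge3k$ and $e\ge2k$.
\end{theorem}

\begin{proof}
At urgent states, forbid $\wait_1$, and allow $\wait_0$ only with delay zero, that is, with $f(\now)=g(\now)$. Section~\ref{sec:aut} is otherwise unchanged. Property~\eqref{eq:shift} fails, but neither the matrix algorithm of Lemma~\ref{lem:short} nor~\eqref{eq:H} uses it. Saturating~\eqref{eq:H} directly takes $\Os(T^3M^{3k})$ rules. With $\omega=2.38$ and $k\ge2$ we have $\omega k+1\le3k$, which gives the upper bound.

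For the lower bound, make all states outside rounds urgent in Lemma~\ref{lem:clocks}, and drop the last guard. The simulation is now exact for every counter machine, conservative or not. In Appendix~\ref{app:program} we can then write to counter~1 directly, as to the other counters. We omit the fields $p,q,r$ and keep the states of all $3k\ell$ NFAs in $g$. The proof of Theorem~\ref{thm:lower} applies with $m=3k\ell$.
\end{proof}

\section{Conclusion}

We have reduced the cost of TPDA emptiness from $(MT)^{3k+3}$ for closed guards to $\Os(T^3M^{3k-1})$ for arbitrary intervals, when $k\ge3$. With urgent states and $k\ge2$, the optimal exponent of $M$ is exactly $3k$ under the 2NPDA$(h)$ hypotheses. For the original model we have not determined it exactly: one factor $M$ separates the upper bound from the conditional lower bound, and the gap is larger for one and two clocks. The extra factor arises in Lemma~\ref{lem:long}, where the earliest reachable point of a line may improve up to $M$ times. We have not treated diagonal guards, and we have not implemented the algorithms. The variant without matrix multiplication uses only tables and worklists, and is the natural candidate for a tool.

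\appendix

\section{Proof of Theorem~\ref{thm:tw}}
\label{app:tw}

The upper bound is from~\cite{AGKS17}. For the lower bound we use brambles~\cite{ST93}. A \emph{bramble} is a family of connected vertex sets, any two of which intersect or are joined by an edge. If no set of $w$ vertices meets all members of a bramble, the tree-width is at least $w$. Taking a minor does not increase tree-width.

\mypara{The run}
Let $u$ be the word consisting of the letters $\mathsf p$, $\mathsf c$ followed by all pairs $(x,y)\in X^2$ in some order. The run has three periods. Each begins with $k$ transitions that perform $\nop$ and reset the clocks one at a time. It continues with a left half, whose positions are labelled by the reversal of $u$, and a right half, labelled by $u$.

Both halves of period~1 and the right half of period~2 consist of pushes. The other three halves consist of pops. A position labelled $(x,y)$ resets $x$ if it is a push and $y$ if it is a pop. Positions labelled $\mathsf p$ or $\mathsf c$ reset nothing. Every transition checks $x\in[0,\infty)$ for every clock, there is one stack symbol, and all pop intervals are $[0,\infty)$. This path, viewed as a TPDA, has an accepting run. For any two periods and any letter of $u$, a stack edge joins positions with that label in the two periods.

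\mypara{A minor}
Contract the following disjoint sets to vertices.
\begin{itemize}
\item $r_{i,x}$ is the set of positions of period $i$ that reset $x$. It is connected by clock edges.
\item $p_i$ consists of the two consecutive positions labelled $\mathsf p$ in period $i$.
\item $c_{ij}=c_{ji}$ consists of the ends of the stack edge labelled $\mathsf c$ between periods $i$ and $j$.
\end{itemize}
The $3k$ vertices $r_{i,x}$ form a clique. Clock edges join those of one period, and for $i<j$ the stack edge labelled $(x,y)$ joins $r_{i,x}$ to $r_{j,y}$. Stack edges make $p_1,p_2,p_3$ a triangle, and successor edges join $c_{ij}$ to $p_i$ and $p_j$. Finally, clock edges join $p_i$ and $c_{ij}$ to every $r_{i,x}$.

\mypara{A bramble}
Take the singletons $\{r_{i,x}\}$, together with the sets
\[
\{p_1,p_2,p_3\},\qquad\{p_i,c_{ij},c_{il}\},\qquad\{p_i,p_j,c_{il}\}\qquad\text{for }\{i,j,l\}=\{1,2,3\}.
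\]
Each displayed set is connected, contains a vertex of the triangle, and is adjacent to all $3k$ singletons. So this is a bramble.

No two vertices meet all the displayed sets. Two vertices of the form $c_{ij}$ miss the first set. The pair $p_j,p_l$ misses $\{p_i,c_{ij},c_{il}\}$. The vertex $p_l$ together with one vertex $c$ misses $\{p_i,p_j,c_{il}\}$ or $\{p_i,p_j,c_{jl}\}$. Meeting the whole bramble thus takes at least $3k+3$ vertices, and the tree-width is at least $3k+2$. \qed

\section{Proof of Lemma~\ref{lem:program}}
\label{app:program}

View each counter as a string of $h=3\ell b$ bits. The stack symbols are return addresses, of weight zero, and \emph{tokens} $[i,v]$ with $1\le i\le k$ and $v\in\{0\}\cup\{\pm2^j\mid0\le j<h\}$. A token has weight $v$ if $i=1$, and weight zero otherwise. Pushing $[i,v]$ adds $v$ to counter $i$, and popping it subtracts $v$. Counter~1 is changed in no other way, so the machine is conservative.

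\mypara{Reading and writing}
To assert that a given bit of counter $i$ has a given value, push $[i,0]$ or $[i,-2^j]$ for each $j=0,\dots,h-1$. The assertion dictates the choice at the given bit, and the other choices are guessed. Then test counter $i$ for zero and pop the $h$ tokens. By uniqueness of binary expansions, this can succeed iff the assertion holds. It leaves the counters and the stack unchanged.

To write a bit, guess and assert its old value, and then add the required $v\in\{0,\pm2^j\}$. For $i\ge2$ this is a plain addition. For $i=1$ it is done by pushing $[1,v]$, which stays on the stack. Each of these operations takes $O(h)$ instructions. Strings are compared, copied and guessed bit by bit.

\mypara{Procedure calls}
A call pushes a return address, makes its assignments to counter~1, and jumps to the procedure. To return, the machine pops tokens until it finds a return address, pops that address, and jumps to it. The tokens removed are exactly the writes to counter~1 still pending since the address was pushed. Thus a call restores counter~1, while its changes to the other counters persist.

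\mypara{The program}
Call the first $\ell$ NFAs \emph{local} and the other $3\ell(k-1)$ \emph{global}. Counter~1 holds three fields $p,q,r$, each with one $b$-bit state per local NFA. The other counters hold a tuple $g$ with one state per global NFA. We follow the usual triple construction for intersecting a grammar with an automaton. For each nonterminal $Z$, the procedure $\mathsf{Derive}(Z)$ chooses a rule for $Z$, acts as follows, and returns.
\begin{itemize}
\item For $Z\to\alpha$ with $\alpha$ a letter, it treats the NFAs one after another and chooses an $\alpha$-transition in each. For a local NFA, it asserts that the source and target are its entries in $p$ and $q$. For a global NFA, it asserts that the source is its entry in $g$, and overwrites this entry with the target.
\item For $Z\to Z_1Z_2$, it guesses $r$, calls $\mathsf{Derive}(Z_1)$ with $q:=r$, and then calls $\mathsf{Derive}(Z_2)$ with $p:=r$.
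\end{itemize}
We claim that $\mathsf{Derive}(Z)$, started with values $p,q,g$, can return with global tuple $g'$ iff some word derived from $Z$ labels paths from $p$ to $q$ in the local NFAs and from $g$ to $g'$ in the global ones. For a rule $Z\to\alpha$ this is immediate. For $Z\to Z_1Z_2$, the first call restores $p,q,r$, so the two calls run with endpoints $(p,r)$ and $(r,q)$. The second call starts with the global tuple left by the first. Induction on the call tree gives one direction of the claim, and induction on the derivation gives the other.

The main program sets $g$ to the initial states. It calls $\mathsf{Derive}$ on the start symbol, with $p$ set to the initial states and $q$ to guessed final states. It then asserts that every entry of $g$ is final, and accepts; the stack is empty at this point. By the claim, it can accept iff the languages have a common nonempty word. Each grammar rule needs $O(b)$ bit operations per NFA and per NFA transition, so the construction is polynomial. \qed

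\end{document}
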